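\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singularities of the Schwarz potential]{Laplacian growth and the Schwarz potential in dimensions greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lundberg showed that the singularities of the Schwarz potential are stationary under Laplacian growth in $\R^n$. We prove a converse for every $n\ge3$: among Cauchy problems for Laplace's equation with entire data, only those whose data have constant Laplacian share this property. In particular, the Schwarz potential conjecture of Khavinson and Shapiro is false in every dimension $n\ge 3$. For $n\ge4$ we give algebraic counterexamples.

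We also find the exact singularity set of the Schwarz potential of a Neumann ovaloid without assuming axial symmetry, and we prove that non-algebraic quadrature domains, with only two point masses, exist in every dimension $n\ge3$. These results decide, for $n\ge3$, the three conjectures made in Lundberg's paper.
\end{abstract}

\maketitle

\section{Introduction}

A family of bounded domains $\Omega_t\subset\R^n$ with boundaries $\Gamma_t$ is a \emph{Laplacian growth} when the normal velocity $v_n$ of $\Gamma_t$ comes from a pressure $P$ satisfying
\begin{equation}\label{LG}
\left\{
\begin{array}{l}
-\Delta P=\varsigma \ \text{ in }\Omega_t,\\
P|_{\Gamma_t}=0,\\
v_n=-\nabla P|_{\Gamma_t}.
\end{array}\right.
\end{equation}
Here $\varsigma$ has compact support in $\Omega_t$; the basic case is a point source or sink. In the plane this is Hele-Shaw flow without surface tension, and its many exact solutions can be traced to the fact that the singularities of the Schwarz function stay in place. In higher dimensions the Schwarz function is replaced by the \emph{Schwarz potential} $w$ of D.~Khavinson and H.~S.~Shapiro \cite{KS}, the harmonic function having the same Cauchy data as $\frac12|x|^2$ on the boundary. E.~Lundberg proved the following \cite[Theorem 2.1]{L}.

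\begin{thm}[Lundberg]\label{Lund}
A family of domains whose boundaries are analytic, and depend analytically on time, is a Laplacian growth with pressure $P$ if and only if $\pd_t w=-nP$.
\end{thm}

Thus no singularity of $w$ appears or changes away from the sources. The paper \cite{L} leads to three questions, which we answer here.

The first is whether the data $\frac12|x|^2$ are special. The Schwarz potential conjecture predicts that other entire data produce no additional singularities. It holds in the plane, and G.~Johnsson's work \cite{J} treats quadric surfaces; see \cite{L} for further evidence and for an ``elliptic'' generalization. We show that \emph{for $n\ge3$, the singularities remain at the nodes of every two-point quadrature domain only if the data have constant Laplacian} (Theorem \ref{converse}). So the stationarity in Theorem \ref{Lund} characterizes the Schwarz potential, and both forms of the conjecture fail.

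The second is where the singularities of $w$ are. For $n>2$, little is known beyond quadrics and some axially symmetric surfaces \cite{Karp,L,KhL}. For the quartic obtained by rotating C.~Neumann's oval, \cite[Theorem 4.3]{L} confines the singularities to a segment, and \cite[Conjecture 4.4]{L} proposes a bound for its triaxial analogue. We determine the singularity set exactly for all these quartics in all dimensions, together with the distribution it carries (Theorem \ref{ovaloid}).

The third is whether quadrature domains are algebraic, as they are in the plane \cite{AS}. This question is due to Shapiro, and \cite[Conjecture 5.2]{L} predicts a negative answer for all $n\ge 3$. A.~Eremenko and Lundberg \cite{EL} settled the case $n=4$ (see also \cite{KL}), using a reduction to planar harmonic functions that is special to that dimension. To our knowledge every other dimension has remained open. We prove the conjecture in full (Theorem \ref{nonalg}).

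Section 2 contains the converse to Theorem \ref{Lund}. Section 3 gives algebraic counterexamples to the Schwarz potential conjecture. Section 4 treats Neumann ovaloids, and Section 5 treats quadrature domains. Section 6 lists what we have not been able to decide.

\section{Dynamics of Singularities}

Throughout, $n\ge3$ and $\nu=(n-2)/2$. We write $\B$ and $\Sp$ for the unit ball and sphere, and $U^\mu$ for the Newtonian potential, so that $-\Delta U^\mu=\mu$. The Dirichlet-to-Neumann operator $\Lambda$ of $\B$ multiplies spherical harmonics of degree $k$ by $k$.

\subsection{The Schwarz potential}

Let $\Gamma=\pd\Omega$ be a connected, nonsingular, analytic hypersurface, and let $q$ be entire and real on $\R^n$. Denote by $u_q$ the solution of
\begin{equation}\label{CP}
\left\{
\begin{array}{l}
\Delta u_q=0\ \text{ near }\Gamma,\\
u_q|_\Gamma=q,\\
\nabla u_q|_\Gamma=\nabla q.
\end{array}\right.
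\end{equation}
The Schwarz potential $w$ corresponds to $q=\frac12|x|^2$. If $p=\Delta q$, then $M_p:=q-u_q$ solves $\Delta M_p=p$ with zero Cauchy data, and it has the same singularities as $u_q$. In particular $w=\frac12|x|^2-nM_1$. We say that $u_q$ \emph{extends to} $\Omega\setminus K$ if some function harmonic in $\Omega\setminus K$ agrees with it near $\Gamma$.

\begin{conj}[Khavinson, Shapiro]\label{SPC}
For every entire $q$, the singularities of $u_q$ lie among those of $w$.
\end{conj}

We understand this in the real domain, where it is applied in \cite[Section 2.3]{L}: $u_q$ should continue into any region of $\R^n$ into which $w$ does. In all our counterexamples the region $\Omega\setminus K$ is simply connected, so allowing multivalued continuation within it would not help.

The link with quadrature identities is standard \cite{KS}.

\begin{lemma}\label{pot}
Let $\Omega=\{r\theta:\theta\in\Sp,\ 0\le r<\rho(\theta)\}$ with $0<\rho\in C^{2,1/2}(\Sp)$. Let $\mu$ be a distribution with compact support in $\Omega$ such that $\int_\Omega h\,dx=\langle\mu,h\rangle$ for all harmonic polynomials $h$. Then this identity holds for all integrable harmonic functions, $\Gamma$ is analytic, and $w$ extends to a distribution in $\Omega$ with $\Delta w=n\mu$.
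\end{lemma}

\begin{proof}
Let $M=U^\mu-U^{\chi_\Omega}$. Expanding the Newton kernel in harmonic polynomials shows that $M$ vanishes near infinity, hence on the connected set $\R^n\setminus\overline\Omega$. It is $C^1$ near $\Gamma$, and $\Delta M=1-\mu$ in $\Omega$. By Schauder theory $M$ is $C^2$ up to $\Gamma$ from inside. A $C^1$ hypersurface on which such a solution of $\Delta M=1$ has zero Cauchy data is analytic \cite{KN}. Thus $M=M_1$. Green's formula gives the identity for $h$ harmonic near $\overline\Omega$, and dilation gives it for integrable $h$.
\end{proof}

\subsection{Laplacian growth starting from a ball}

Fix $0<a<1$ and put $\ba=(a,0,\dots,0)$. Let
$$f(\theta)=\frac{1-a^2}{|\Sp|\,|\theta-\ba|^n}$$
be the Poisson kernel. Local solvability of the inverse potential problem is classical (see the references in \cite{EL}). We include a proof of the version below because analytic dependence on $t$ is essential to us.

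\begin{lemma}\label{family}
There are $\eps>0$ and a bounded holomorphic map $t\mapsto\phi_t\in C^{2,1/2}(\Sp)$ on $\{|t|<2\eps\}$, real for real $t$, with the following properties. For $-\eps<t<\eps$, the domain $\Omega_t=\{r\theta:0\le r<e^{\phi_t(\theta)}\}$ contains $\ba$, is symmetric about the $x_1$-axis, has analytic boundary $\Gamma_t$, and satisfies
\begin{equation}\label{QI}
\int_{\Omega_t}h\,dx=|\B|\,h(0)+t\,h(\ba)
\end{equation}
for all integrable harmonic $h$. The Taylor coefficients of $\phi_t$ in $t$ are real-analytic on $\Sp$, and
\begin{equation}\label{taylor}
\phi_t=tf-\tfrac12t^2(\Lambda+n)f^2+O(t^3).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_t=|\B|\delta_0+t\delta_\ba$, and define $\mu_t'$ by $\langle\mu'_t,h\rangle=\langle\mu_t,nh+x\cdot\nabla h\rangle$. For small $\phi\in C^{2,1/2}(\Sp)$, let $v$ solve $-\Delta v=\mu_t'$ in $\{r<e^{\phi(\theta)}\}$ with zero boundary values. On the boundary write $-\pd_{\mathbf n}v\,dS=b(\phi,t)\,d\theta$. If $h$ is a harmonic polynomial, homogeneous of degree $k$, then Green's formula gives
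\begin{equation}\label{bal}
\int_\Sp h\,e^{k\phi}\,b(\phi,t)\,d\theta=(n+k)\langle\mu_t,h\rangle .
\end{equation}

The map $(\phi,t)\mapsto b\in C^{1,1/2}(\Sp)$ is analytic. Indeed, $U^{\mu_t'}-v$ is harmonic, and its boundary values $U^{\mu_t'}(e^\phi\theta)\in C^{2,1/2}(\Sp)$ depend analytically on $(\phi,t)$. Pull back to $\B$ by $y\mapsto e^{\chi(|y|)\phi(y/|y|)}y$, where the cutoff $\chi$ is $0$ near $0$ and $1$ near $1$. The Laplacian becomes an operator $C^{2,1/2}(\overline\B)\to C^{0,1/2}(\overline\B)$ depending analytically on $\phi$, whose Dirichlet problem is invertible at $\phi=0$.

We have $b(0,0)=1$, and differentiating \eqref{bal} shows that $\pd_\phi b(0,0)=-\Lambda$. The operator $\Lambda+n:C^{2,1/2}(\Sp)\to C^{1,1/2}(\Sp)$ is invertible, by Schauder theory for the Robin problem. The analytic implicit function theorem therefore gives a locally unique solution $\phi_t$ of $b(\phi,t)=e^{n\phi}$. Uniqueness makes it axially symmetric. Now \eqref{bal} reads
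\begin{equation}\label{mom}
\frac1{n+k}\int_\Sp h\,e^{(n+k)\phi_t}\,d\theta=\langle\mu_t,h\rangle .
\end{equation}
The left side is $\int_{\Omega_t}h\,dx$, so Lemma \ref{pot} applies. Expanding \eqref{mom} gives
$$\sum_{j\ge1}\frac1{j!}(\Lambda+n)^{j-1}\phi_t^j=tf$$
as an identity of formal series in $t$. This proves \eqref{taylor}. Since $\Lambda$ preserves real-analytic functions, it also proves by induction that all the coefficients are real-analytic.
\end{proof}

Differentiating \eqref{QI} in $t$ shows that the normal speed of $\Gamma_t$ is the density of harmonic measure at $\ba$. So $\Omega_t$ is the Laplacian growth with $\Omega_0=\B$ and $\varsigma=\delta_\ba$. By Lemma \ref{pot}, its Schwarz potential extends to $\Omega_t\setminus\{0,\ba\}$, as Theorem \ref{Lund} predicts.

\subsection{A converse to Theorem \ref{Lund}}

\begin{thm}[Dynamics of Singularities: the converse]\label{converse}
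Let $n\ge3$, let $q$ be entire, and let $\Omega_t$ be the Laplacian growth of Lemma \ref{family}.
\begin{enumerate}
\item[(a)] Suppose $\Delta q$ is constant. For every similarity $\Phi$ of $\R^n$ and every $t$, the solution $u_q$ posed on $\Phi(\Gamma_t)$ extends to $\Phi(\Omega_t\setminus\{0,\ba\})$.
\item[(b)] Suppose $\Delta q$ is not constant. There is a similarity $\Phi$ such that, for almost every $t\in(-\eps,\eps)$, the solution $u_q$ posed on $\Phi(\Gamma_t)$ does not extend to $\Phi(\Omega_t\setminus\{0,\ba\})$. For $q=x_1^3$ one may take $\Phi$ to be the identity.
\end{enumerate}
\end{thm}

\emph{Remark 1:} Conjecture \ref{SPC} therefore fails in every dimension $n\ge3$, on closed analytic surfaces arbitrarily close to a sphere. It fails for each datum $q$ for which it is not trivially true.

\emph{Remark 2:} The elliptic Schwarz potential conjecture \cite[Conjecture 6.1]{L} reduces to Conjecture \ref{SPC} when its coefficient is $1$. Hence it also fails for $n\ge3$.

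\begin{proof}
In case (a), $M_{\Delta q}$ is a multiple of $M_1$, and Lemma \ref{pot} applies.

For (b), put $p=\Delta q$. After a rigid motion, $\nabla p(0)=(\beta,0,\dots,0)$ with $\beta\ne0$. We will take $\Phi(x)=Rx$. With $z=x_1+ix_2$, define
$$h_k(x)=\big(z(a-z)\big)^k,\qquad L_k(R,t)=\int_{\Omega_t}p(Rx)\,h_k(x)\,dx .$$
Each $h_k$ is harmonic. The substitution $x=re^{\phi_t(\theta)}\theta$, $0<r<1$, shows that $L_k$ is holomorphic for $|R|<2$, $|t|<2\eps$, and that $|L_k|\le C^{k+1}$ there. Call a sequence $c_k$ \emph{negligible} if $|c_k|^{1/k}\to0$.

Suppose that $u_q$ extends to $\Phi(\Omega_t\setminus\{0,\ba\})$. After rescaling, we have a solution of $\Delta M=p(Rx)$ in $\Omega_t\setminus\{0,\ba\}$ with zero Cauchy data on $\Gamma_t$. Green's formula expresses $L_k(R,t)$ through integrals over the balls of radius $\delta$ about $0$ and $\ba$ and over their boundaries. On these balls $|z(a-z)|\le C_0\delta$, with $C_0$ independent of $\delta$. Hence $\limsup|L_k|^{1/k}\le C_0\delta$ for every small $\delta$, and $L_k(R,t)$ is negligible.

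\begin{claim}
Let $g_k$ be holomorphic in $\{|s|<2\eta\}$ with $|g_k|\le C^{k+1}$. If $g_k(s)$ is negligible for all $s$ in a subset of $(-\eta,\eta)$ of positive measure, then $g_k'(0)$ is negligible.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume $C\ge1$. By Egorov's theorem there are a compact set $K\subset(-\eta,\eta)$ of positive length and numbers $\eta_k\to0$ such that $|g_k|\le\eta_k^k$ on $K$. Since $K$ is not polar, its harmonic measure in $\{|s|<2\eta\}\setminus K$ is at least some $\omega>0$ on the circle $|s|=3\eta/2$. For large $k$, the two-constants theorem \cite[Section 4.3]{Ra} gives $|g_k|\le\eta_k^{k\omega}C^{k+1}$ on that circle. Cauchy's estimate finishes the proof.
\end{proof}

By \eqref{taylor},
$$\pd_tL_k(R,0)=\int_\Sp p(R\theta)fh_k\,d\theta,\qquad \pd_R\pd_tL_k(0,0)=\beta\int_\Sp\theta_1fh_k\,d\theta .$$
We evaluate the last integral with C.~Neumann's classical line of images. If $h$ is harmonic and homogeneous of degree $j$, then
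$$\frac1{|\Sp|}\int_\Sp\frac{h(\theta)\,d\theta}{|\theta-\ba|^{n-2}}=\frac{\nu}{j+\nu}h(\ba)=\nu\int_0^1h(\tau\ba)\tau^{\nu-1}d\tau .$$
Since $2a\theta_1=1+a^2-|\theta-\ba|^2$ on $\Sp$, every harmonic polynomial satisfies
\begin{equation}\label{line}
\int_\Sp\theta_1fh\,d\theta=\frac{1+a^2}{2a}h(\ba)-\frac{\nu(1-a^2)}{2a}\int_0^1h(\tau\ba)\tau^{\nu-1}d\tau .
\end{equation}
For $k\geq1$ we have $h_k(\ba)=0$ and $h_k(\tau\ba)=(a^2\tau(1-\tau))^k$. Hence
$$|\pd_R\pd_tL_k(0,0)|^{1/k}\to a^2/4>0 .$$
By the Claim, applied in the variable $R$, there is $R\in(0,1)$ for which $\pd_tL_k(R,0)$ is not negligible. If $q=x_1^3$, this holds for $R=1$ directly by \eqref{line}. By the Claim, applied in the variable $t$, the sequence $L_k(R,t)$ is negligible only for a null set of $t$. This proves (b).
\end{proof}

\section{Examples in $\R^4$}

The surfaces just used are almost never algebraic (Theorem \ref{nonalg}). One might hope that Conjecture \ref{SPC} survives for algebraic surfaces. Karp's reduction \cite{Karp} of axially symmetric problems in $\R^4$ shows that it does not.

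\begin{thm}\label{alg}
There is a bounded domain $\Omega\subset\R^4$ with nonsingular algebraic boundary such that $w$ extends to $\Omega$ minus two points, while $u_{x_1^3}$ is unbounded along the segment joining them. The cylinder $\pd\Omega\times\R^{n-4}$ is then an algebraic counterexample to Conjecture \ref{SPC} for each $n>4$.
\end{thm}

\begin{proof}
Let $a=1/2$. For small real $\alpha,\beta$, the function
$$g(\tau)=\tau+\frac{\alpha\tau^2}{1-a\tau}+\frac{\beta\tau^3}{(1-a\tau)^2}$$
is univalent near the closed unit disk. It maps the disk onto a domain $G$ that is symmetric about the real axis and bounded by an algebraic curve. The Schwarz function $S$ of $\pd G$, which is the analytic function equal to $\bar z$ on $\pd G$, satisfies
$$S(g(\tau))=g(1/\tau)=\frac1\tau+\frac{\alpha}{\tau(\tau-a)}+\frac{\beta}{\tau(\tau-a)^2}.$$
So $S$ is meromorphic in $G$, with poles only at $0$ and $z_1=g(a)>0$. Let $\Omega$ be the rotation of $G$ into $\R^4$, and write $z=x_1+iy$ with $y=|(x_2,x_3,x_4)|$.

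Take $p=1$ or $p=x_1$. The function $yM_p$, extended to be odd in $y$, has planar Laplacian $yp$ and zero Cauchy data on $\pd G$. Thus, locally, $yM_p-py^3/6=\operatorname{Im}H_p$ with $H_p$ holomorphic. Comparing $z$-derivatives on $\pd G$ gives $H_p'(z)=\Psi_p(z,S(z))$, where
$$\Psi_1(z,\omega)=\tfrac18(\omega-z)^2,\qquad \Psi_{x_1}(z,\omega)=\tfrac1{24}(\omega-z)^2(2z+\omega).$$
Hence $\operatorname{Im}H_p$ continues to the upper half of $G$. It is constant on each of the three intervals of $(G\cap\R)\setminus\{0,z_1\}$. The constant is $0$ on the outer two, by oddness near $\pd G$. On the middle one it is $\pi R_p$, where $R_p$ is the residue of $H_p'$ at $z_1$. If $R_p=0$, odd reflection shows that $M_p$ is real-analytic in $\Omega$ except at the two points. If $R_p\ne0$, then $M_p\sim\pi R_p/y$ along the segment.

Now $R_p=\operatorname{Res}_{\tau=a}\Psi_p(g(\tau),g(1/\tau))g'(\tau)$ is a polynomial in $(\alpha,\beta)$ that vanishes at the origin. Its linear part is $\alpha k_p(a)+\beta k_p'(a)$, where $k_p(\tau)=\tau^{-1}\pd_\omega\Psi_p(\tau,1/\tau)$. Explicitly,
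$$k_1(\tau)=\tfrac14(\tau^{-2}-1),\qquad k_{x_1}(\tau)=\tfrac12(\tau+\tau^{-1})k_1(\tau).$$
The Jacobian of $(\alpha,\beta)\mapsto(R_1,R_{x_1})$ at the origin is $\frac12(1-a^{-2})k_1(a)^2\ne0$. We can therefore arrange that $R_1=0$ and $R_{x_1}\ne0$. Finally, $M_1$ and $M_{x_1}$ are unchanged on passing to the cylinder.
\end{proof}

\section{The Schwarz potential of a Neumann ovaloid}

By a \emph{Neumann ovaloid} we mean a surface on which $|x|^4$ equals a positive definite quadratic form. (In \cite{KL} the name is used for a different surface.) Apart from spheres, and up to rotation, these are the boundaries of the domains
$$\Omega=\{0\}\cup\Big\{x\in\R^n:|x|^4<t|x|^2+\sum_{j=1}^rd_jx_j^2\Big\},$$
where $1\le r\le n-1$ and $t,d_1,\dots,d_r>0$. Write $x=(x',x'')\in\R^r\times\R^{n-r}$, and put
$$Q(x')=4\sum_{j=1}^r\frac{x_j^2}{d_j},\qquad E=\{x''=0,\ Q\le1\},\qquad \pd E=\{x''=0,\ Q=1\}.$$
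By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|x|^4\le\tfrac14\sum_{j=1}^r d_jx_j^2\quad\text{on }E,
\end{equation}
so $E\subset\Omega$. We also put
$$\gamma=\frac{n-1-r}2,\qquad K(x',\sigma)=(1-t\sigma)^2-Q(x')-4\sigma|x'|^2 .$$
If $g$ is integrable on $[0,1/t]$ and smooth near $0$, then
$$\mathcal I_\alpha g=\frac1{\Gamma(-\alpha)}\int_0^{1/t}\sigma^{-\alpha-1}g(\sigma)\,d\sigma\qquad(\operatorname{Re}\alpha<0)$$
continues to an entire function of $\alpha$. Let $\mathcal D=\mathcal I_{n/2}$. For even $n$, $\mathcal Dg=(-1)^{n/2}g^{(n/2)}(0)$. For odd $n$, $\mathcal D$ is a finite-part integral.

\begin{thm}\label{ovaloid}
For every integrable harmonic function $h$ in $\Omega$,
\begin{equation}\label{QF}
\int_\Omega h\,dx=\langle\mu,h\rangle:=C\,\mathcal D\left[\int_{\{K>0\}}h(x',0)\,K(x',\sigma)^\gamma\,dx'\right],
\end{equation}
where $C^{-1}=4^\gamma\pi^{-\gamma-1}\Gamma(\frac n2+1)\Gamma(\gamma+1)\sqrt{d_1\cdots d_r}$. The support of the distribution $\mu$ is
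$$\Sigma=\begin{cases}\pd E&\text{if $n$ is even, $r$ is odd, and $2r\ge n$,}\\ E&\text{otherwise.}\end{cases}$$
The Schwarz potential extends to $\Omega\setminus\Sigma$, and no point of $\Sigma$ is a removable singularity of this extension.
\end{thm}

\emph{Remark (i):} For $r=1$ and $d_1=4$, the set $E$ is the segment of \cite[Theorem 4.3]{L}. For $n=3$ and $r=2$, \cite[Conjecture 4.4]{L} asks that the singularities be confined to a planar Neumann oval. The coefficients of that oval are printed as $1/(4d_j)$, which is inconsistent with scaling and with the case $r=1$; we read them as $d_j/4$. By \eqref{CS} the conjecture is then true for the closed oval. The actual singularity set is an inscribed ellipse, which is strictly smaller when $d_1\ne d_2$.

\emph{Remark (ii):} Neither $E$ nor $C$ depends on $t$. By Theorem \ref{Lund}, increasing $t$ is an exact Laplacian growth in $\R^n$, driven by the explicit distribution $\varsigma=\pd_t\mu$ on $E$.

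\begin{proof}
\emph{The quadrature formula.} By Lemma \ref{pot} it suffices to treat harmonic polynomials. As in the proof of MacLaurin's theorem by Khavinson and Shapiro (see \cite{KhL}), we use the fact that these are spanned by the powers of $\zeta\cdot x$, where $\zeta\in\C^n$ and $\zeta\cdot\zeta=0$. Odd powers give zero on both sides of \eqref{QF}. Let $h=(\zeta\cdot x)^{2k}$, $m=k+n/2$, and $d(\theta)=\sum d_j\theta_j^2$. Then
$$\int_\Omega h\,dx=\frac1{2m}\int_\Sp h\,(t+d)^m\,d\theta .$$
For $-m<\beta<0$, Euler's beta integral gives
$$(t+d)^\beta=\frac{\Gamma(m)}{\Gamma(m+\beta)\Gamma(-\beta)}\int_0^{1/t}\sigma^{-\beta-1}(1-t\sigma)^{m+\beta-1}(1+\sigma d)^{-m}d\sigma .$$
Put $\Pi=\prod(1+\sigma d_j)$ and $Z=\sum d_j\zeta_j^2/(1+\sigma d_j)$. Evaluating the Gaussian integral $\int h\,e^{-|x|^2-\sigma d(x)}dx$ in polar coordinates, and using $\zeta\cdot\zeta=0$, we get
$$\Gamma(m)\int_\Sp h\,(1+\sigma d)^{-m}d\theta=2\pi^{n/2}\frac{(2k)!}{4^kk!}\,\Pi^{-1/2}(-\sigma Z)^k .$$
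Combine these two formulas and write $\beta=k+\alpha$. Since $(-1)^k/\Gamma(-k-\alpha)=(\alpha+1)_k/\Gamma(-\alpha)$, where $(\cdot)_k$ is the rising factorial,
$$\int_\Sp h\,(t+d)^{\beta}d\theta=\frac{2\pi^{n/2}(2k)!\,(\alpha+1)_k}{4^kk!\,\Gamma(m+\beta)}\,\mathcal I_\alpha\big[(1-t\sigma)^{m+\beta-1}\Pi^{-1/2}Z^k\big].$$
Both sides are holomorphic for $\operatorname{Re}\beta>-m$, so we may set $\beta=m$ and $\alpha=n/2$. Use the identity $(2k+n)!=n!\,4^k(\frac{n+1}2)_k(\frac n2+1)_k$, and put
$$b_j=\tfrac12(1-t\sigma)\sqrt{d_j/(1+\sigma d_j)}.$$
We obtain
$$\int_\Omega h\,dx=\frac{2\pi^{n/2}}{n!}\,\mathcal D\left[(1-t\sigma)^{n-1}\Pi^{-1/2}\,\frac{(2k)!\,\big(\sum b_j^2\zeta_j^2\big)^k}{4^kk!\,(\frac{n+1}2)_k}\right].$$
The last fraction is the mean of $\big(\sum_{j\le r} b_j\zeta_j\xi_j\big)^{2k}$ as $\xi$ ranges over the unit ball of $\R^{n-1}$. Integrating out the unused coordinates of $\xi$, we find that it equals
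$$\frac{\Gamma(\frac{n+1}2)}{\pi^{r/2}\Gamma(\gamma+1)}\int_{\xi\in\R^r,\,|\xi|<1}h(b_1\xi_1,\dots,b_r\xi_r,0)\,(1-|\xi|^2)^\gamma d\xi .$$
Substitute $x_j=b_j\xi_j$, so that $1-|\xi|^2=K/(1-t\sigma)^2$. The powers of $1-t\sigma$ and of $\Pi$ cancel, and the duplication formula for $n!$ gives \eqref{QF}. The same substitution shows that, for any smooth $h$, the bracket in \eqref{QF} is smooth in $\sigma\in[0,1/t]$. Hence $\mu$ is a distribution supported in $E$, of the form $\tilde\mu(x')\otimes\delta(x'')$.

\emph{The support.} Suppose $0<Q(x')<1$. Then $K>0$ at $\sigma=0$ and $K<0$ at $\sigma=1/t$, so $K$ has roots $0<\sigma_-<1/t<\sigma_+$. Put $\kappa=\sigma_-/\sigma_+$. We have $K=(1-Q)(1-\sigma/\sigma_-)(1-\sigma/\sigma_+)$. Expanding the $\gamma$th power of the last factor and integrating over $(0,\sigma_-)$ shows that, on $\{0<Q<1\}$, $\tilde\mu$ is the function
\begin{equation}\label{dens}
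C\,\Gamma(\gamma+1)(1-Q)^\gamma\sigma_-^{-n/2}\sum_{j\ge0}\frac{(-\gamma)_j(-n/2)_j}{j!\,\Gamma(j+\frac{1-r}2)}\,\kappa^j .
\end{equation}
The function $\kappa$ is positive and real-analytic, and it tends to $0$ at $\pd E$. So it is constant on no open set, and $\supp\mu=E$ unless the power series vanishes identically. If $r$ is even, the term $j=0$ is nonzero. If $r$ is odd, the term $j=(r+1)/2$ is nonzero unless $\gamma$ is an integer less than $(r+1)/2$. That happens exactly when $n$ is even and $2r\ge n$.

In this remaining case $\tilde\mu=C(-\pd_\sigma)^{n/2}K_+^\gamma|_{\sigma=0}$. It vanishes on $\{Q<1\}$, because $K^\gamma$ is a polynomial in $\sigma$ of degree $2\gamma<n/2$. Near $\pd E$ we have $K_+^\gamma=t^{2\gamma}(\sigma_--\sigma)_+^\gamma(\sigma_+-\sigma)^\gamma$, and $\sigma_-$ is a defining function of $\pd E$. By Leibniz's rule, $\tilde\mu$ is a nonvanishing multiple of $\delta^{((r-1)/2)}(\sigma_-)$ plus terms of lower order. Thus $\supp\mu=\pd E$.

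\emph{The singularities.} By Lemma \ref{pot}, $\Delta w=n\mu$, so $w$ extends to $\Omega\setminus\Sigma$. Suppose that, near a point of $\Sigma$, it agreed off $\Sigma$ with a harmonic function. The difference would be a distribution supported in $\{x_n=0\}$, with Laplacian $n\mu\ne0$. Locally it would be a finite sum $\sum_{j\le J}g_j\otimes\delta^{(j)}(x_n)$ with $g_J\ne0$, and its Laplacian would contain the term $g_J\otimes\delta^{(J+2)}(x_n)$. This is impossible, since $\mu$ involves no derivative of $\delta(x_n)$.
\end{proof}

{\bf Example (a quartic counterexample in $\R^6$):} Let $\Gamma\subset\R^6$ be given by
$$|x|^4=|x|^2+4(x_1^2+x_2^2+x_3^2),\qquad x\neq0 .$$
Here $r=3$, so $w$ is singular in $\Omega$ only on the two-dimensional sphere $\pd E$. Let $N(x',y)$, with $y=|x''|$, be the function $M_1$ for the surface with the same equation in $\R^8$. A direct computation gives $\Delta(x_6N(x',|x''|))=x_6$ in $\R^6$, so $M_{x_6}=x_6N$. In $\R^8$ we have $\gamma=2$, and $\tilde\mu$ is the nonzero constant $24C$ inside $E$. Hence $N\sim cy^{-3}$ there, with $c\ne0$. So $u_{x_6^3}$ is singular on the whole three-dimensional ball $E$.

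\section{Quadrature domains}

A \emph{quadrature domain} is one on which the integral of a harmonic function is a fixed finite combination of values of the function and its derivatives. It is \emph{algebraic} if its boundary lies in the zero set of a nonzero polynomial. A single point mass gives a ball, so the domains \eqref{QI} have as few masses as a non-algebraic example can have.

\begin{thm}\label{nonalg}
Let $n\ge3$ and $0<a<1$. For all but countably many $t\in(-\eps,\eps)$, the quadrature domain $\Omega_t$ of Lemma \ref{family} is not algebraic.
\end{thm}

\emph{Remark (i):} Lemma \ref{family} holds, with the same proof and without the symmetry, when $t\,h(\ba)$ is replaced by $\sum t_jh(\ba_j)$ for any finite set of nodes $\ba_j\in\B\setminus\{0\}$. As in the proof below, the weights giving a boundary of degree at most $d$ form an analytic set. By the theorem, this set does not contain the $t_1$-axis. So for any such nodes, almost all small weights give a non-algebraic domain.

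\emph{Remark (ii):} Case 1 below is an instance of the phenomenon, studied in \cite{EKS}, that rational Dirichlet data on a sphere can have a non-algebraic harmonic extension. Case 2 uses the function $(S-z)^2$, as do \cite{EL,KL}.

\begin{proof}
Let $G_t$ be the planar profile of $\Omega_t$. Its boundary is $z=x+iy=e^{\phi_t+i\vartheta}$, where $\theta_1=\cos\vartheta$. If $\Omega_t$ is algebraic, then so is $G_t$: restrict the polynomial to a plane through the axis on which it does not vanish identically. Let $Z_d$ be the set of $t$ for which $\pd G_t$ lies on an algebraic curve of degree at most $d$. It suffices to show that each $Z_d$ is discrete in $(-\eps,\eps)$.

Evaluate the $J$ monomials of degree at most $d$ at the points of $\pd G_t$ with arguments $\vartheta_1,\dots,\vartheta_J$. Then $t\in Z_d$ if and only if the resulting determinant vanishes for all choices of the arguments. These determinants are analytic in $t$. So if $Z_d$ is not discrete, it is the whole interval. Assume this. Choose a minor of largest size that is not identically zero in $t$, border it with one more monomial and a variable point, and expand. We obtain a polynomial $F(x,y,t)\not\equiv0$ in $x,y$, with coefficients analytic in $t$, such that
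\begin{equation}\label{F}
F(x,y,t)=0\quad\text{on }\pd G_t\text{ for all }t.
\end{equation}
We derive a contradiction in three cases.

\smallskip
CASE 1: $n$ is odd. Write $e^{\phi_t}=1+tf+t^2\rho_2+\cdots$. Substitute $x+iy=(1+tf+t^2X)e^{i\vartheta}$ in $F$ and expand in powers of $t$. The first nonzero coefficient is a polynomial in $X$ whose coefficients are algebraic functions of $\theta_1$. By \eqref{F}, $X=\rho_2$ is a root. So $\rho_2$ is an algebraic function of $\theta_1$, and by \eqref{taylor} so is $\Lambda f^2$.

Put $s=2\theta_1$, $\lambda_0=a+1/a$, and $\delta=\lambda_0-s$. Then $f^2$ is a constant multiple of $\delta^{-n}$. If $\lambda=v+1/v$ with $0<v<1$, then $(\lambda-s)^{-\nu}$ is the boundary value of the harmonic function $v^\nu(1-2vx_1+v^2|x|^2)^{-\nu}$. Differentiating radially gives
$$(\Lambda+\nu)(\lambda-s)^{-\nu}=\nu\sqrt{\lambda^2-4}\,(\lambda-s)^{-\nu-1}.$$
Apply this, with $\lambda=\lambda_0+\tau$, under the integral sign in
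$$\frac{\Gamma(\beta)}{\Gamma(\nu)}\delta^{-\beta}=\frac1{\Gamma(\nu-\beta)}\int_0^\infty\tau^{\nu-\beta-1}(\tau+\delta)^{-\nu}d\tau\qquad(0<\beta<\nu),$$
and continue analytically to $\beta=n$. Since $\nu-n$ is not an integer, $(\Lambda+\nu)\delta^{-n}$ is a nonzero multiple of the finite-part integral
$$W(\delta)=\mathrm{f.p.}\int_0^\infty\frac{\tau^{-n/2-2}\,\psi(\tau)}{(\tau+\delta)^{n/2}}\,d\tau,\qquad \psi(\tau)=\sqrt{(\lambda_0+\tau)^2-4}.$$
The function $W$ is real-analytic for all $\delta>0$, so it must be algebraic on this whole half-line.

Let $\psi_j$ be the Taylor coefficients of $\psi$ at $0$. Since
$$-\psi''=4(\tau+\lambda_0-2)^{-3/2}(\tau+\lambda_0+2)^{-3/2}$$
is a product of strictly completely monotone functions, $\psi_{n+1}\ne0$. By scaling, each term $\psi_j\tau^j$ with $j\le n$ contributes a constant times $\delta^{j-n-1}$ to $W$. The remainder of $\psi$ is $\psi_{n+1}\tau^{n+1}+O(\tau^{n+2})$ at $0$ and $O(\tau^n)$ at infinity. Therefore
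$$W(\delta)=\sum_{j=0}^nc_j\delta^{j-n-1}+\psi_{n+1}\log(1/\delta)+O(1)\qquad(\delta\to0^+).$$
An algebraic function has a Puiseux expansion, so this is a contradiction.

\smallskip
\emph{A differential equation for even $n$.} Now $\nu$ is a positive integer. Let $G$ be a Jordan domain with analytic boundary, symmetric about the real axis, with Schwarz function $S$. Put $Y(z)=S(z)-z$, so that $Y=-2iy$ on $\pd G$. Consider
$$I(\zeta)=\oint_{\pd G}\frac{Y^{2\nu}\,dY}{(z-\zeta)^\nu(z+Y-\zeta)^\nu}.$$
This defines holomorphic functions $I_{\rm in}$ in $G$ and $I_{\rm out}$ outside $\overline G$. Let $\Omega$ be the rotation of $G$ into $\R^n$. For large real $\zeta$, the divergence theorem shows that $I_{\rm out}(\zeta)$ is a nonzero constant times
$$\frac d{d\zeta}\int_\Omega|x-(\zeta,0,\dots,0)|^{-2\nu}dx.$$
For $G=G_t$, formula \eqref{QI} therefore gives
\begin{equation}\label{Iout}
I_{\rm out}(\zeta)=c\,\big(|\B|\,\zeta^{-2\nu-1}+t(\zeta-a)^{-2\nu-1}\big),\qquad c\ne0 .
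\end{equation}

When $\zeta$ crosses $\pd G$ at a non-real point, the poles $z=\zeta$ and $z=S(\zeta)$ of the integrand cross in opposite directions. The involution $z\mapsto S(z)$ changes the sign of the differential form, so the two residues are opposite. Hence $I_{\rm in}-I_{\rm out}$ is $4\pi i$ times the residue at $z=\zeta$. Expanding $(Y+z-\zeta)^{-\nu}$ in powers of $(z-\zeta)/Y$, we find that this residue is
$$\sum_{j=0}^{\nu-1}\binom{-\nu}{j}\frac{(Y^{\nu+1-j})^{(\nu-j)}(\zeta)}{(\nu-1-j)!\,(\nu+1-j)} .$$
Thus, near the non-real points of $\pd G$,
\begin{equation}\label{ODE}
(Y^{\nu+1})^{(\nu)}+\sum_{j=1}^{\nu-1}c_j\,(Y^{\nu+1-j})^{(\nu-j)}=c'\,(I_{\rm in}-I_{\rm out}).
\end{equation}
The constants depend only on $\nu$, with $c'\ne0$ and $c_1=1-\nu^2$.

\smallskip
CASE 2: $n=4$. By \eqref{Iout} and \eqref{ODE},
$$Y^2=b_0z^{-2}+bt(z-a)^{-2}+g(z,t),$$
where $b\ne0$ and $g(\cdot,t)$ is holomorphic near $\overline{G_t}$. Since $Y^2=-4y^2$ on $\pd G_t$, Cauchy's formula shows that $g(\cdot,t)\to g(\cdot,0)$ locally uniformly as $t\to0$. Hence, near $a$, we have $Y^2=bt(z-a)^{-2}+k(z,t)$ with $k\to(1/z-z)^2$. The function $(z-a)\sqrt k$ is univalent on a fixed neighborhood of $a$. So for small $t\ne0$, $Y^2$ has two simple zeros near $a$, and $Y$ changes sign when continued around one of them.

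For such $t$, the graph of $Y$ lies on an irreducible algebraic curve in $\C^2$, because $t\in Z_d$. This curve is invariant under $(z,Y)\mapsto(z,-Y)$. By the symmetry of $G_t$, it is also invariant under $(z,Y)\mapsto(z+Y,-Y)$. So it is invariant under $(z,Y)\mapsto(z+Y,Y)$. Iterating this map shows that the curve contains infinitely many lines $Y=\text{const}$, which is absurd.

\smallskip
CASE 3: $n\ge6$ is even. Put $N=n/2\ge3$; now $c_1\ne0$. Replace $\phi_t$ by its Taylor polynomial of degree $m$ in $t$. By Lemma \ref{family} this polynomial has real-analytic coefficients, so the corresponding $Y$ is holomorphic in $(z,t)$ near $\{|z|=1\}\times\{0\}$. Its Taylor coefficients $Y_k(z)$, $k\le m$, do not depend on $m$. For these truncated curves \eqref{ODE} holds exactly, while \eqref{F} and \eqref{Iout} hold modulo $t^{m+1}$. Letting $m\to\infty$, we get a formal series
$$Y=\sum_{k\geq0} Y_k(z)t^k,\qquad Y_0=1/z-z,$$
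which satisfies \eqref{ODE} near $z=i$. Here $I_{\rm out}$ is given by \eqref{Iout}, and the coefficients of $I_{\rm in}$ are holomorphic in the unit disk. Rewriting $F$ in the coordinates $(z,Y)$, we also have $F(z,Y,t)=0$.

The coefficient of $t^k$ in \eqref{ODE}, for $k\ge1$, is a linear differential equation for $Y_k$ with leading coefficient $NY_0^{N-1}$. So every $Y_k$ continues along the segment $[i,a)$. Let $\mathcal J$ denote integration from $i$ along this segment, and put $\xi=z-a$. Integrating \eqref{ODE} $\nu$ times gives
\begin{equation}\label{Volt}
Y^N+c_1\mathcal JY^{N-1}+\sum_{j=2}^{\nu-1}c_j\mathcal J^jY^{N-j}=bt\,\xi^{-N}+g(z,t).
\end{equation}
Here $b\ne0$, and the coefficients of $g$ are holomorphic near $[i,a]$.

We claim that there are constants $A_k,B_k$ with
\begin{equation}\label{asy}
Y_k=\xi^{-Nk}\big(A_k+B_k\xi+o(\xi)\big)\qquad(\xi\to0\text{ along the segment}).
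\end{equation}
This is clear for $k=0$, with $A_0=1/a-a\ne0$. For $k\ge1$, the coefficient of $t^k$ in \eqref{Volt} is a Volterra equation of the second kind for $Y_k$, with bounded kernel. By induction its inhomogeneous term is $O(|\xi|^{-Nk})$, so Gronwall's inequality gives $Y_k=O(|\xi|^{-Nk})$. The integral terms are then $O(|\xi|^{1-Nk})$, and the equation gives $Y_k=A_k\xi^{-Nk}+O(|\xi|^{1-Nk})$. Since $Nk\ge3$, the term with $\mathcal J$ is now a constant times $\xi^{1-Nk}$ plus $o(|\xi|^{1-Nk})$. The terms with $\mathcal J^j$, $j\ge2$, and the term from $g$ are $o(|\xi|^{1-Nk})$. This proves \eqref{asy}.

Set $A=\sum A_kT^k$ and $B=\sum B_kT^k$. After the substitution $t=T\xi^N$, \eqref{asy} says that $Y=A+\xi B+o(\xi)$, coefficient by coefficient in $T$. The two leading orders of \eqref{Volt} give
$$A^N=A_0^N+bT,\qquad NA^{N-1}B=\text{const}-c_1A_0^{N-1}\,\mathcal E(bT/A_0^N),$$
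where
$$\mathcal E(x)=\sum_{k\ge1}\binom{1-1/N}{k}\frac{x^k}{1-Nk}.$$

Expand $F(a+\xi,A+\xi X,T\xi^N)$ in powers of $\xi$. It is not identically zero, and its coefficients are polynomials in $X$, $T$ and $A$. Divide by the lowest power of $\xi$ that occurs, substitute $X=(Y-A)/\xi$, and let $\xi\to0$ in each coefficient of $T$. We find that $B$ is a root of a nonzero polynomial over $\C[T,A]$. Since $A$ is algebraic over $\C(T)$, so is $B$. As $c_1\neq0$, the series $\mathcal E$ is algebraic.

By Eisenstein's theorem \cite[Part VIII, Ch.~3]{PS}, only finitely many primes divide the denominators of an algebraic power series with rational coefficients. By Dirichlet's theorem there are infinitely many primes $\ell=Nk-1$ with $k\ge2$. We have
$$\binom{1-1/N}k=\frac1{N^kk!}\prod_{j=0}^{k-1}(N-1-jN),$$
and each factor of the product is a nonzero integer of absolute value less than $\ell$. So $\ell$ divides the denominator of the $k$th coefficient of $\mathcal E$. This contradiction completes the proof.
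\end{proof}

\section{Concluding remarks}

{\bf 1.} Theorems \ref{converse} and \ref{nonalg} allow exceptional times, forming a null set and a countable set respectively. We do not know whether $t=0$ is the only one. Nor do we know whether the ball is the only algebraic quadrature domain in $\R^3$.

{\bf 2.} Conjecture \ref{SPC} is now decided in every dimension as stated, for analytic surfaces, and in every dimension except $n=3$ for algebraic surfaces. We have no algebraic counterexample in $\R^3$. Our examples also do not address a weaker complex statement, in which the singularities of $w$ on all sheets over $\C^n$ are counted.

{\bf 3.} Our disproof of the elliptic Schwarz potential conjecture uses a constant coefficient and needs $n\ge3$. It says nothing about variable coefficients in the plane.

\end{document}
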